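\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\def\Z{\mathbb Z}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\RE}{Re}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Mean divisibility: a short proof]
{A short proof of the mean divisibility of multinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s,k\ge 2$ and let $a_n$ be the multinomial coefficient with lower
entries $m_1n,\dots,m_sn$. Akiyama proved that the numbers
$$
\prod_{n=1}^t \frac{a_{kn}}{a_n}\qquad (t=1,2,\dots)
$$
have bounded denominators when $\GCD(m_1,\dots,m_s)=1$. We give a short
proof, in which the underlying integral inequality becomes the
Cauchy--Schwarz inequality for distances to a lattice. We also give a new
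proof of the converse, which turns out to have exactly two exceptions.
\end{abstract}

\maketitle

\section{Mean Divisibility}

Fix integers $s,k\ge 2$ and positive integers $m_1,\dots,m_s$, with sum $m$
and greatest common divisor $g$. Put
$$
a_n=\frac{(mn)!}{(m_1n)!\cdots(m_sn)!},\qquad
P_t=\prod_{n=1}^t\frac{a_{kn}}{a_n}.
$$
(For $s=1$ or $k=1$ we would have $P_t=1$.) In the terminology of Akiyama
\cite{Ak}, the {\it multinomial sequence} $(a_n)$ is {\it almost mean
$k$-divisible} if the numbers $P_1,P_2,\dots$ have a common denominator
$C(k)$. Our first aim is a short proof of his main theorem.

\begin{thm}[{\cite[Theorem 1]{Ak}}]
\label{Main}
If $g=1$, then $(a_n)$ is almost mean $k$-divisible for every $k$.
\end{thm}

The only earlier proof we know is the one in \cite{Ak}. It compares the
$p$-adic valuation of $P_t$ with an integral of Landau's step function
\cite{La}, and most of the work goes into showing that this integral is
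positive. For $s=2$ this is done by ordering the jumps of the function with
Farey fractions, locating the possible minima, and computing a discriminant.
An induction on $s$ follows, in which an auxiliary inequality on greatest
common divisors controls the case of equality.

We keep the comparison with the integral and replace all the rest by one
observation: the integral is a combination of squared distances to a lattice
(Lemma \ref{Dist}). Its positivity, for all $s$ at once, is then the
Cauchy--Schwarz inequality (Lemma \ref{Ineq}). The whole proof is in
\S\ref{Lemmas} and \S\ref{MainProof}.

The abstract of \cite{Ak} also asserts the converse for each fixed $k$; see
Theorem 3 there. This assertion needs a small correction. Write
$N=k\LCM(m,m_1,\dots,m_s)$.

\begin{thm}
\label{Converse}
Suppose that $g>1$ and that $(k;m_1,\dots,m_s)$ is neither $(2;2,2,2)$ nor
$(3;3,3)$. Then there is a reduced residue class modulo $N$ in which every
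prime $p>km$ divides the denominator of some $P_t$. In particular, $(a_n)$
is not almost mean $k$-divisible.
\end{thm}

The two exceptions cannot be removed.

\begin{thm}
\label{Exc}
Both sequences
$$
\prod_{n=1}^t\frac{\binom{12n}{4n,4n,4n}}{\binom{6n}{2n,2n,2n}},
\qquad
\prod_{n=1}^t\frac{\binom{18n}{9n}}{\binom{6n}{3n}}
\qquad (t=1,2,\dots)
$$
have bounded denominators.
\end{thm}

These examples belong to the case $m>L'$ of \cite[\S4]{Ak}. For the first,
the argument there takes $p\equiv5\pmod{12}$ and needs multiplication by $p$
to move the set $\{1,3,5\}$ modulo $12$, but this set is preserved. For the
second, it needs an odd $p$ with $p\equiv1\pmod 9$ and
$p\not\equiv1\pmod{18}$, and there is none. The three theorems together give
the correct form of the equivalence.

\begin{cor}
A multinomial sequence is almost mean $k$-divisible if and only if $g=1$ or
$(k;m_1,\dots,m_s)$ is $(2;2,2,2)$ or $(3;3,3)$.
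\end{cor}

For Theorem \ref{Converse} we borrow from \cite{Ak} the idea of taking $t$
near $p/g$, where the valuation is an odd periodic function of $p$. To show
that such a function is not identically zero, we express it by Dedekind sums
and test it against an odd primitive character. Testing sums of fractional
parts in this way is a standard device, see Koblitz and Ogus \cite{KO}, and
the character expansion of Dedekind sums is known \cite{Zh}. We derive the
part of it that we need.

\section{Two Lemmas}
\label{Lemmas}

Write $\fr{x}=x-\lfloor x\rfloor$. Landau's function is
\begin{equation}
\label{Def}
f(x)=\lfloor mx\rfloor-\sum_{i=1}^s\lfloor m_ix\rfloor
=\sum_{i=1}^s\fr{m_ix}-\fr{mx}
=\Bigl\lfloor\sum_{i=1}^s\fr{m_ix}\Bigr\rfloor .
\end{equation}
It has period $1$, and these expressions show that
\begin{equation}
\label{Range}
0\le f\le s-1,\qquad f=0\ \text{ on }[0,\tfrac1m),\qquad
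f=s-1\ \text{ on }[1-\tfrac1m,1).
\end{equation}
Put
$$
h(x)=f(kx)-f(x),\qquad I(u)=\int_0^u h(x)\,dx .
$$
We study $I$ by means of the root lattice $A_{k-1}$ and one of its vectors:
$$
\Lambda=\{z\in\Z^k\mid z_1+\dots+z_k=0\},\qquad v=(1,\dots,1,1-k).
$$
Let $\rho(x)$ be the Euclidean distance from $xv$ to $\Lambda$.

\begin{lem}
\label{Dist}
For every real $x$,
$$
\rho(x)^2=2k\int_0^x\bigl(\fr{ky}-\fr{y}\bigr)\,dy,
$$
and every point $z\in\Lambda$ nearest to $xv$ satisfies $|x-z_1|<1$.
\end{lem}

\begin{proof}
Since $v\in\Lambda$, $v_1=1$, and the integral over a period is zero, we may
assume $0\le x<1$. For $z\in\Lambda$ put $j=z_1+\dots+z_{k-1}=-z_k$. Then
$v\cdot z=kj$, so
\begin{equation}
\label{Expand}
|xv-z|^2=k(k-1)x^2+j(j+1-2kx)+\sum_{r=1}^{k-1}z_r(z_r-1).
\end{equation}
From $j-1$ to $j$ the middle term changes by $2(j-kx)$. Hence it is least at
$j=\lfloor kx\rfloor$, where it equals $-2k\int_0^x\lfloor ky\rfloor\,dy$.
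The last sum is nonnegative, and vanishes exactly when
$z_1,\dots,z_{k-1}\in\{0,1\}$. As $0\le\lfloor kx\rfloor\le k-1$, the two
minima can be attained together. Therefore
$$
\rho(x)^2=2k\int_0^x\bigl((k-1)y-\lfloor ky\rfloor\bigr)\,dy,
$$
which is the stated formula. Moreover a nearest point has $z_1\in\{0,1\}$,
and it is the origin if $x=0$.
\end{proof}

The next lemma is the part of \cite[Lemma 3]{Ak} that Theorem \ref{Main}
requires.

\begin{lem}
\label{Ineq}
We have $I(u)\ge0$ for all $u$. If $g=1$, then $I(u)>0$ for
$\frac1m\le u\le1-\frac1m$.
\end{lem}

\begin{proof}
By (\ref{Def}) and Lemma \ref{Dist},
\begin{equation}
\label{Key}
2kI(u)=\sum_{i=1}^s\frac{\rho(m_iu)^2}{m_i}-\frac{\rho(mu)^2}{m}.
\end{equation}
Choose $\lambda_i\in\Lambda$ nearest to $m_iuv$, and put
$w_i=m_iuv-\lambda_i$ and $\lambda=\sum_i\lambda_i$. The Cauchy--Schwarz
inequality gives
$$
\rho(mu)^2\le|muv-\lambda|^2=\Bigl|\sum_iw_i\Bigr|^2
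\le m\sum_i\frac{|w_i|^2}{m_i}=m\sum_i\frac{\rho(m_iu)^2}{m_i},
$$
so $I(u)\ge0$. If $I(u)=0$, both inequalities are equalities. Then $\lambda$
is nearest to $muv$, and $w_i/m_i$ does not depend on $i$, so that
$\lambda_i=m_iy$ for a single vector $y$. When $g=1$, this $y$ is an integer
combination of the $\lambda_i$, whence $y_1\in\Z$. Lemma \ref{Dist}, applied
to $\lambda=my$, gives $|u-y_1|<1/m$.
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{MainProof}

This is the Riemann sum argument of \cite[\S3]{Ak} in shortened form. For a
prime $p$, Legendre's formula gives $\nu_p(a_n)=\sum_{e\ge1}f(n/p^e)$, where
$\nu_p$ is the $p$-adic valuation. Hence
\begin{equation}
\label{Val}
\nu_p(P_t)=\sum_{e\ge1}H(p^e,t),\qquad\text{where}\quad
H(q,t)=\sum_{n=1}^t h\Bigl(\frac nq\Bigr).
\end{equation}
Let $q$ be coprime to $k$. Multiplication by $k$ permutes the residues modulo
$q$, so $H(q,q)=0$ and $H(q,t)$ has period $q$ in $t$. The same is true of
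$I(t/q)$, by (\ref{Key}). The value $h(n/q)$ differs from the mean of $h$ on
$[\frac{n-1}q,\frac nq]$ by at most the variation of $h$ there, and by
(\ref{Def}) the variation of $h$ on $[0,1]$ is at most $V=2(k+1)m$. Thus, for
all $t\ge0$,
\begin{equation}
\label{Riemann}
H(q,t)\ge qI(t/q)-V\ge-V.
\end{equation}

Now let $g=1$. By Lemma \ref{Ineq}, the continuous function $I$ has a minimum
$D>0$ on $[\frac1m,1-\frac1m]$. We claim that $H(q,t)\ge0$ for all $t$ if
$q\ge V/D$. We may take $0\le t<q$. If $t/q\in[\frac1m,1-\frac1m]$, use
(\ref{Riemann}). If $t/q<\frac1m$, every term of $H(q,t)$ is nonnegative by
(\ref{Range}). If $t/q>1-\frac1m$, then $H(q,t)=-\sum_{t<n<q}h(n/q)$, and here
every $h(n/q)\le0$, again by (\ref{Range}). This proves the claim.
Consequently, for $p\nmid k$,
\begin{equation}
\label{Lower}
\nu_p(P_t)\ge-V\cdot\#\{e\ge1\mid p^e<V/D\}.
\end{equation}
This bound is independent of $t$, and is zero for all large $p$.

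Finally let $p\mid k$. Since $f$ vanishes on $\Z$, we have
$\nu_p(a_{pn})=\nu_p(a_n)$. So $\nu_p(P_t)$ does not change when $k$ is
replaced by $k'=k/p^{\nu_p(k)}$. It is zero if $k'=1$, and otherwise it is
bounded below by (\ref{Lower}) for $k'$. \qed

\section{Proof of Theorem \ref{Converse}}
\label{ConvProof}

Let $\psi(x)=\fr x-\frac12$ for $x\notin\Z$ and $\psi(x)=0$ for $x\in\Z$, and
let $\sigma(a,b)=\sum_{j\bmod b}\psi(j/b)\psi(aj/b)$ be the Dedekind sum.
Besides Dirichlet's theorem on primes in progressions, we use three classical
facts.
\begin{itemize}
\item[(A)] For coprime positive integers $a,b$ we have
$\sigma(a,b)+\sigma(b,a)=\frac{a^2+b^2+1}{12ab}-\frac14$ \cite[Ch.~2]{RG}.
\item[(B)] If $\chi$ is an odd primitive character modulo $F$, then
$B_\chi=\sum_{j\bmod F}\chi(j)\psi(j/F)$ is not zero \cite[Ch.~4]{Wa}.
\item[(C)] For $n$ coprime to $F$, the sum of $\chi(n)$ over the primitive
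characters modulo $F$ is $T(n-1)$, where
$T(\ell)=\sum_{d\mid\GCD(F,\ell)}\varphi(d)\mu(F/d)$ \cite[Ch.~3]{IK}.
\end{itemize}

Let $g>1$. For positive $q$ coprime to $N$ put
$$
W(q)=\sum_{b=1}^{g-1}H\bigl(q,\lfloor bq/g\rfloor\bigr).
$$
For a function $\Phi$ of a variable $R$, write
$$
\Delta\Phi(R)=\Phi(km)-\Phi(m)-\sum_{i=1}^s\bigl(\Phi(km_i)-\Phi(m_i)\bigr).
$$
Each argument here is a multiple of $g$ and a divisor of $N$, and $\Delta$
annihilates affine functions.

\begin{lem}
\label{Ded}
$W(q)=\Delta\bigl(\sigma(q,R/g)-g\,\sigma(q,R)\bigr)$. In particular, $W$
defines an odd function on $U=(\Z/N\Z)^\times$.
\end{lem}

\begin{proof}
For $0<n<q$ we have $h(n/q)=-\Delta\psi(Rn/q)$, and so
\begin{equation}
\label{Odd}
h(1-n/q)=-h(n/q).
\end{equation}
The number of times $h(n/q)$ occurs in $W(q)$ is
$$
g-1-\lfloor gn/q\rfloor=\tfrac{g-1}2+\psi(gn/q)-g\,\psi(n/q).
$$
The constant contributes nothing, by (\ref{Odd}). Therefore
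$$
W(q)=\Delta\bigl(g\,\sigma(R,q)-\sigma(R/g,q)\bigr).
$$
By (A), this differs from the stated expression by
$\Delta\bigl(\frac{(g^2-1)R}{12gq}-\frac{g-1}4\bigr)=0$.
\end{proof}

It suffices to show that $W$ is not identically zero. Indeed, $W$ is then
negative on some class in $U$, and for each prime $p$ in this class there is
a $t<p$ with $H(p,t)<0$. By (\ref{Range}),
\begin{equation}
\label{Tail}
H(q,t)=0\qquad\text{for } q>kmt,
\end{equation}
so $\nu_p(P_t)=H(p,t)<0$ if $p>km$.

Put $F=km/2$ if $km\equiv2\pmod4$, and $F=km$ otherwise. Since $m\ge2g\ge4$,
we have $F\ge5$. Let $X$ be the set of odd primitive characters modulo $F$.
By (C), for $n$ coprime to $F$,
\begin{equation}
\label{Count}
2\sum_{\chi\in X}\chi(n)=T(n-1)-T(n+1).
\end{equation}
In particular $2|X|=T(0)-T(2)$. Here $T(2)$ is $\mu(F)$ or $\mu(F/2)$
according as $F$ is odd or even. The number $T(0)$ is multiplicative in $F$,
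with value $p-2$ at a prime $p$ and $p^{e-2}(p-1)^2$ at $p^e$ for $e\ge2$.
So unless $km=12$, we have $T(0)\ge2$ and $X$ is not empty.

Take $\chi\in X$, and for a function $\Phi(q)$ on $U$ let $E\,\Phi(q)$ be the
mean of $\overline{\chi}(q)\Phi(q)$. If $b\mid N$ and $F\nmid b$, then $\chi$
is nontrivial on the kernel of $U\to(\Z/b\Z)^\times$. Hence $E$ annihilates
every function of $q\bmod b$, and in particular $\sigma(q,b)$. Also
$$
E\,\psi(qj/F)=\chi(j)\overline{B_\chi}/\varphi(F)
$$
for every $j$: by substitution if $j$ is coprime to $F$, and by the preceding
remark if not. By (B),
$$
\beta:=E\,\sigma(q,F)=|B_\chi|^2/\varphi(F)>0.
$$

{\it Case $km=F\ne12$}. In Lemma \ref{Ded}, every Dedekind sum other than
$\sigma(q,km)$ has modulus less than $F$. Hence $E\,W(q)=-g\beta\ne0$.

{\it Case $km=2F$}. Here $F$ is odd. From $\psi(x+\frac12)=\psi(2x)-\psi(x)$
we get
$$
\sigma(q,2F)=\sigma(q,F)+\sum_{x\in\frac1F\Z/\Z}
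\bigl(\psi(2x)-\psi(x)\bigr)\bigl(\psi(2qx)-\psi(qx)\bigr),
$$
and so $E\,\sigma(q,2F)=(3-2\RE\chi(2))\beta$. The other moduli in Lemma
\ref{Ded} are less than $2F$. Those equal to $F$ are $m$ if $k=2$, $km/g$ if
$g=2$, and $km_i$ if $2m_i=m$. These three conditions exclude one another,
because $km\equiv2\pmod4$. Therefore
$$
E\,W(q)=-g\beta\bigl(3-c-2\RE\chi(2)\bigr),
$$
where $c=1$ if $k=2$, $c=\frac12$ if $g=2$, and $c=\#\{i\mid 2m_i=m\}\le2$
otherwise.

Suppose that $W$ is identically zero. Then $2\RE\chi(2)=3-c\ge1$ for every
$\chi\in X$, and (\ref{Count}) gives $(3-c)|X|=T(1)-T(3)$. The right side is
$-2\mu(F/3)$ if $3\mid F$, and zero otherwise. Hence $3\mid F$ and
$(3-c)|X|=2$. This forces $T(0)\le5$, so that $F=9,15$ or $21$, with
$|X|=2,1,2$ and $c=2,1,2$ respectively. If $c=2$, the parameters are
$(k;g,g)$ with $kg=F$. If $F=15$, then $k=2$. For otherwise some $m_i=m/2$
would be $3$ or $5$, hence equal to $g$, and we would have $c=2$.

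{\it The small cases}. There remain $km=12$; $(k;g,g)$ with $kg=9$ or $21$;
and $k=2$, $m=15$. Up to the order of the $m_i$, these are the two excluded
tuples and the thirteen below. The entries are computed directly from
(\ref{Def}), and in each row their sum $W(q)$ is not zero.
$$
\begin{array}{l|c|l}
(k;m_1,\dots,m_s)&q&H(q,\lfloor bq/g\rfloor),\ 0<b<g\\ \hline
(3;2,2),\ (2;2,4)&5&-1\\
(2;3,3),\ (7;3,3)&5&-1,-1\\
(3;7,7)&5&0,0,-1,-1,0,0\\
(2;5,10)&11&0,-1,-1,0\\
(2;5,5,5)&11&1,1,1,1\\
(2;6,9),\ (2;3,3,9)&11&-1,-1\\
(2;3,6,6),\ (2;3,3,3,6),\ (2;3,3,3,3,3)&11&-2,-2\\
(2;3,12)&13&-1,-1
\end{array}
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{Exc}}

In both cases $h$ has period $1/g$. On the six intervals
$[\frac j{6g},\frac{j+1}{6g})$, $0\le j\le5$, it takes the values
$$
\begin{array}{ll}
0,\,1,\,1,\,-1,\,-1,\,0&\quad\text{for }(2;2,2,2),\text{ where }N=12,\\
0,\,1,\,0,\,0,\,-1,\,0&\quad\text{for }(3;3,3),\text{ where }N=18.
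\end{array}
$$
Let $q$ be coprime to $6$. In the first case $W(q)=H(q,\lfloor q/2\rfloor)$.
In the second, the two summands of $W(q)$ are equal by (\ref{Odd}). We read
off $W(1)=W(5)=0$ in the first case, and $W(1)=W(5)=W(7)=0$ in the second. By
Lemma \ref{Ded}, $W$ vanishes identically, so $H(q,\lfloor bq/g\rfloor)=0$
for all $b\ge0$. Between two consecutive multiples of $1/g$, the function $h$
is first nonnegative and then nonpositive. Hence $H(q,t)\ge0$ for all $t$,
and $\nu_p(P_t)\ge0$ for every prime $p\ge5$.

For $p=k$ we have $\nu_p(P_t)=0$, as at the end of \S\ref{MainProof}. Let $p$
be the other prime in $\{2,3\}$. The values of $h$ show that
$I\ge\frac1{36}$ on $[\frac19,\frac p9]$. For the exponent $e$ with
$p^e\le9t<p^{e+1}$, the point $t/p^e$ lies in this interval and $p^e>3t$, so
(\ref{Riemann}) gives $H(p^e,t)\ge t/12-V$. Applying (\ref{Riemann}) and
(\ref{Tail}) to the other terms of (\ref{Val}), we obtain
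$$
\nu_p(P_t)\ge \frac t{12}-V\log_2(kmt),
$$
which is bounded below. \qed

\section{An explicit $C(k)$}

Let $g=1$. The proof of Lemma \ref{Ineq} also gives a value for the constant
in Theorem \ref{Main}. In its notation, (\ref{Key}) and Lagrange's identity
yield
$$
2kmI(u)=\sum_{i<j}\frac{|m_j\lambda_i-m_i\lambda_j|^2}{m_im_j}
+\bigl(|muv-\lambda|^2-\rho(mu)^2\bigr).
$$
Let $\frac1m\le u\le1-\frac1m$. A nonzero vector of $\Lambda$ has squared
length at least $2$, so the sum is either zero or at least $8/m^2$. If it is
zero, then $\lambda\in m\Lambda$, and the first coordinate of $\lambda$ is at
distance at least $1$ from $mu$. The last bracket is then at least
$2\ge8/m^2$: this is clear for $mu\in\Z$, and follows from (\ref{Expand})
otherwise. Thus $D\ge4/(km^3)$. By (\ref{Lower}), applied to $k$ and its
divisors, we may take
$$
C(k)=\LCM(1,2,\dots,M)^{2(k+1)m},\qquad M=\tfrac12k(k+1)m^4 .
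$$
This is far from optimal. The computation of the least $C(k)$ is discussed in
\cite[\S6]{Ak}.

\section{Questions}

The problems of \cite[\S7]{Ak}, which concern constants independent of $k$,
are not settled here. The proofs above suggest two more.
\begin{itemize}
\item For $g=1$, how large can a prime in the denominator of $P_t$ be, in
terms of $k$ and $m$?
\item For which other integral ratios of factorials is the analogue of $I$
nonnegative?
\end{itemize}

\end{document}
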